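\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pname}[1]{\textnormal{\textsc{#1}}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}
\newcommand{\nocollapse}{\mathsf{NP}\nsubseteq\mathsf{coNP}/\mathsf{poly}}
\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cin}{in}
\DeclareMathOperator{\cout}{out}

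\title{Strong enumeration kernels of optimal degree for Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial-delay (PD) kernel compresses an instance of an enumeration problem so that the solutions of the input can be listed from those of the output; it is \emph{strong} if no solution of the output is discarded.
Assuming $\nocollapse$, Bougeret, Gomes, and Sau [arXiv, 2026] proved that \pname{Enum Vertex Cover}, parameterized by the size $k$ of a modulator to a minor-closed class, has a polynomial PD kernel exactly when the class has bounded bridgedepth.
For bridgedepth $c$, their kernel has size $k^{2^{\Oh(c^2)}}$ and is not strong.
We give a deterministic strong PD kernel with $\Oh(k^{2^c})$ vertices and edges.
Under the same assumption, the exponent is optimal for every $c\ge1$.
The bound is new even for the decision problem: for $c=1$, it replaces the cubic kernel for the feedback vertex number by a quadratic one.
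We also extend the dichotomy, with strong kernels, to all hereditary classes of bounded treewidth that are closed under disjoint union.
\end{abstract}

\section{Introduction}

An enumeration algorithm lists all solutions of an instance. As there may be exponentially many, it is usually judged by its \emph{delay}, the longest time it runs without printing a solution or halting.
Enumerative kernelization asks how far an instance can be shrunk before the listing begins.
After a first general model by Creignou et al.~\cite{creignou}, Golovach et al.~\cite{golovach} proposed one in which each solution of the compressed instance is lifted, with polynomial delay, to a non-empty set of solutions of the input.
Bougeret, Gomes, and Sau~\cite{bgs} recently relaxed this model by letting the lifting algorithm discard solutions.
Following them, we speak of \emph{PD kernels} in the relaxed model and of \emph{strong PD kernels} in the original one.

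Their case study is \pname{Vertex Cover} parameterized by the size $k$ of a given \emph{modulator} to a graph class $\F$, that is, of a vertex set whose deletion leaves a graph in $\F$.
For the decision problem, Jansen and Bodlaender~\cite{jb} gave a kernel with $\Oh(k^3)$ vertices when $\F$ is the class of forests.
Bougeret and Sau~\cite{bs} gave a polynomial kernel for graphs of treedepth at most $\eta$, which Antipov and Kratsch~\cite{ak} improved to $\Oh(k^{2^{\eta-1}})$ vertices.
Bougeret, Jansen, and Sau~\cite{bjs} proved that, assuming $\nocollapse$, a minor-closed class allows a polynomial kernel if and only if it has bounded \emph{bridgedepth}.
For bridgedepth $c$, their kernel has size $k^{2^{\Oh(c^2)}}$.

Lower bounds in this area come from \emph{blocking sets}, the vertex sets that meet every maximum independent set.
Let $\beta(\F)$ be the supremum of the sizes of inclusion-wise minimal blocking sets of graphs in $\F$.
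Hols, Kratsch, and Pieterse~\cite{hkp} showed that, for classes closed under disjoint union, the exponent of a kernel cannot be smaller than $\beta(\F)$.
For bridgedepth $c$ this number is $2^c$~\cite{bjs}, which leaves a gap between $2^c$ and $2^{\Oh(c^2)}$.

For \pname{Enum Vertex Cover}, where all vertex covers of at most a given size must be listed, a strong PD kernel with linearly many vertices is known when the parameter is the solution size~\cite{bgss}.
The main theorem of~\cite{bgs} carries the bridgedepth dichotomy over to PD kernels.
It reuses the decision kernel of~\cite{bjs} and inherits its size.
It also relies on discarding solutions, because the reduction rules may create partial solutions that do not extend in the input.

\smallskip
\noindent\textbf{Our contributions.}
We show that discarding is unnecessary, and we close the gap in the exponent.

\begin{theorem}\label{thm:main}
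For every fixed $c\ge1$, \pname{Enum Vertex Cover} parameterized by the size $k$ of a given modulator to bridgedepth at most $c$ admits a strong PD kernel with $\Oh(k^{2^c})$ vertices and edges, hence with $\Oh(k^{2^c}\log k)$ bits.
Unless $\collapse$, it admits no PD kernel with $\Oh(k^{2^c-\varepsilon})$ bits for any $\varepsilon>0$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Assume $\nocollapse$ and let $\F$ be minor-closed. Then \pname{Enum Vertex Cover} parameterized by the size of a given modulator to $\F$ admits a strong PD kernel of polynomial size if and only if $\F$ has bounded bridgedepth.
\end{corollary}

The compression algorithm of a PD kernel is a decision kernel, and to our knowledge Theorem~\ref{thm:main} improves on the best decision kernel for every $c$.
For $c=1$ it gives $\Oh(k^2)$ vertices and edges for the feedback vertex number.
Treedepth $\eta\ge2$ implies bridgedepth at most $\eta-1$, so the bound of~\cite{ak} now holds for edges as well as vertices, and for strong PD kernels.
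Our second result does not require the class to be minor-closed.

\begin{theorem}\label{thm:hereditary}
Let $\F$ be a hereditary class of treewidth at most $w$, where $w\ge1$.
If $\beta(\F)$ is finite, then \pname{Enum Vertex Cover} parameterized by the size $k$ of a given modulator to $\F$ admits a strong PD kernel of size $k^{\Oh(\beta(\F)w)}$.
If $\beta(\F)$ is infinite and $\F$ is closed under disjoint union, then it admits no polynomial PD kernel unless $\collapse$.
\end{theorem}

We also obtain a polynomial strong PD kernel for modulators to bipartite graphs (Corollary~\ref{cor:oct}).

The proof of Theorem~\ref{thm:main} has three steps.
First, the loss in independence number caused by picking a set $Y$ of modulator vertices is the value of a maximum flow in a network whose paths each use $2^c$ \emph{switches}, arcs whose presence depends on $Y$.
Second, this value is nearly proportional to the rank of a matrix of polynomials of degree $2^c$, so a dimension count lets us delete most switches.
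To reach the exponent $2^c$, we allow each modulator vertex to send and to absorb only three units of flow.
Third, this cap makes some sets $Y$ look better than they are. Each such set has a subset with so much slack that $Y$ can be handed a solution of its own, and this makes the kernel strong.

Several ingredients come from earlier work.
The first step develops the bipartite argument behind the bound on blocking sets in~\cite{bjs}.
Finding irrelevant elements by counting dimensions of tensors goes back to Lov\'asz~\cite{lovasz} and to Kratsch and Wahlstr\"om~\cite{kw}, and sparsification by low-degree polynomials to Jansen and Pieterse~\cite{jp}.
Our derandomization follows Koana and Kumabe~\cite{kk}, who replace vectors by blocks of almost the right rank. They build on the Wronskian method of~\cite{gk,cggrt,ks}, and Lemma~\ref{lem:rank} is a variant of these constructions.

\smallskip
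\noindent\textbf{Further research.}
We determine the optimal exponent for the class of all graphs of bridgedepth at most $c$, but not for each of its subclasses.
For a minor-closed class $\F$ closed under disjoint union, the exponent lies between $\beta(\F)$ and $\min\{2^c,\Oh(\beta(\F)w)\}$, where $c,w\ge1$ bound its bridgedepth and treewidth.
We do not know whether it always equals $\max\{2,\beta(\F)\}$.
This is open even for treedepth $\eta\ge3$, where $\beta(\F)=2^{\eta-2}+1$~\cite{hkp}.
We also do not know whether the first part of Theorem~\ref{thm:hereditary} gives a polynomial kernel when bounded treewidth is replaced by polynomial-time solvability.

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:framework} gives two conditions that yield a strong PD kernel.
Section~\ref{sec:bd} verifies them for bridgedepth and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:dichotomy}.
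Section~\ref{sec:beyond} treats classes that are not minor-closed.

\subsection{Standard preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\alpha(G)$ for the independence number of $G$.
We identify a vertex set with the subgraph it induces when the host graph is clear.
A class is \emph{hereditary} if it is closed under deleting vertices. All our classes contain the graph with no vertices.
All algorithms are deterministic, and hidden constants depend on the class.

\begin{definition}[\cite{golovach,bgs}]
A \emph{PD kernel} consists of two algorithms.
The \emph{compression algorithm} runs in polynomial time. It maps an instance $I$ to an instance $I'$ of the same problem, whose size and parameter are bounded by a computable function of the parameter of $I$, and which has a solution if and only if $I$ does.
The \emph{lifting algorithm} receives $I$, $I'$, and a solution of $I'$, and lists a set of solutions of $I$ with polynomial delay.
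The non-empty sets so listed must partition the solutions of $I$.
The kernel is \emph{strong} if none of these sets is empty.
\end{definition}

By taking complements, we work with the equivalent problem \pname{Enum Independent Set}.
An instance is a triple $(G,X,t)$ with $R=G\setminus X\in\F$, and its solutions are the independent sets of $G$ of size at least $t$.
The parameter is $k=|X|$; moving a vertex to $X$ if necessary, we assume $k\ge1$.
The \emph{trace} of a solution $S$ is $S\cap X$.
As in~\cite{jb}, for $Y\subseteq X$ and an induced subgraph $Q$ of $R$, the number of \emph{conflicts} is
\[
\conf_Q(Y)=\alpha(Q)-\alpha(Q\setminus N(Y)),
\]
and we write $\conf=\conf_R$.
A set $Y\subseteq X$ is the trace of some solution if and only if it is independent and $|Y|+\alpha(R)-\conf(Y)\ge t$. Such a set is a \emph{good trace}.

A \emph{thinning} of $G$ is a graph $G'$ obtained by deleting edges between $X$ and $R$. Its \emph{weight} is the number of such edges that remain.
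We write $\conf'$ for conflicts in $G'$, so $\conf'\le\conf$.

We use nice tree decompositions~\cite{cygan} with empty root and leaf bags. For graphs of bounded treewidth, one of optimal width can be found in polynomial time.
For a node $u$, let $B_u$ be its bag and $V_u$ the union of the bags in its subtree.

\begin{observation}\label{obs:glue}
Let $V(Q)$ be partitioned into $B,P_1,\dots,P_m$, with $N_Q(P_i)\subseteq B_i\subseteq B$ for all $i$. Then, with $S$ ranging over the independent subsets of $B$,
\[
\alpha(Q)=\max_S\Bigl(|S|+\sum_{i}\bigl(\alpha(P_i\cup(S\cap B_i))-|S\cap B_i|\bigr)\Bigr).
\]
\end{observation}
\begin{proof}
For ``$\le$'', let $S$ be the part in $B$ of a maximum independent set.
For ``$\ge$'', take a maximum independent set $J_i$ of each $P_i\cup(S\cap B_i)$. Remove all the sets $(S\cap B_i)\setminus J_i$ from $S$, and add all the sets $J_i\cap P_i$.
The result is independent and has at least the stated size.
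\end{proof}

All our lower bounds rest on the following result and on the dichotomy of~\cite{bjs}.

\begin{theorem}[{\cite[Theorem 1]{hkp}}]\label{thm:hkp}
Let $\F$ be closed under disjoint union and contain a graph with a minimal blocking set of size $q$.
Unless $\collapse$, \pname{Vertex Cover} parameterized by the size $k$ of a given modulator to $\F$ has no kernel of size $\Oh(k^{q-\varepsilon})$ for any $\varepsilon>0$.
\end{theorem}

\section{A framework for strong PD kernels}\label{sec:framework}

In this section, $\F$ is a hereditary class of bounded chromatic number on which $\alpha$ can be computed in polynomial time.
We associate with each instance a function $g\colon2^X\to\mathbb{N}$ that stands in for $\conf$.
It may underestimate $\conf(Y)$, but only if some subset of $Y$ is much better than $Y$.

\begin{condition}\label{cond:estimate}
For every $Y\subseteq X$ we have $g(Y)\le\conf(Y)$. Moreover, given the instance and $Y$, one can compute in polynomial time a set $Z\subseteq Y$ with
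\[
\conf(Y\setminus Z)+3|Z|\le g(Y).
\]
\end{condition}

\begin{condition}\label{cond:circuit}
One can construct in polynomial time a Boolean circuit with $\Oh(m(k))$ gates, of fan-in at most two, that computes $g(Y)$ in binary from the indicator vector of $Y$.
\end{condition}

\begin{theorem}\label{thm:framework}
If Conditions~\ref{cond:estimate} and~\ref{cond:circuit} hold, then \pname{Enum Independent Set} parameterized by the size $k$ of a given modulator to $\F$ admits a strong PD kernel with $\Oh(k^2+m(k))$ vertices and edges.
\end{theorem}

\begin{proof}
If $\alpha(R)\le4k$, then $R$ has $\Oh(k)$ vertices, as its chromatic number is bounded. After truncating $t$ to $[0,|V(G)|+1]$, the instance is its own kernel.
So assume $\alpha(R)>4k$.
We may also assume that the set $Z$ of Condition~\ref{cond:estimate} satisfies
\begin{equation}\label{eq:Z}
\conf(Y\setminus Z)+3|Z|\le\min\{g(Y),3k\},
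\end{equation}
since we can replace $Z$ by $Y$ whenever the left-hand side exceeds $3k$.

\smallskip\noindent\emph{Compression.}
Call $Y\subseteq X$ a \emph{candidate} if it is independent and $|Y|+\alpha(R)-g(Y)\ge t$.
Every good trace is a candidate; we call the other candidates \emph{false}.
By Condition~\ref{cond:circuit}, we can build a circuit with $\Oh(k^2+m(k))$ gates that accepts exactly the candidates.

We encode this circuit as a graph $H$.
For each input or gate $\gamma$, create a clique $\{\gamma_0,\gamma_1\}$.
For each gate, also create a clique with one vertex for each assignment to its inputs; for the output gate, keep only the accepting assignments.
Such a vertex prescribes values to the gate and to its inputs. Join it to $\gamma_{1-j}$ whenever it prescribes the value $j$ to $\gamma$.
Let $t'$ be the number of cliques, and output $(H,V(H),t')$.
A solution picks one vertex from each clique, consistently, and so describes an accepting computation.
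Thus the solutions are in bijection with the candidates, and the candidate can be read off from the solution.
The graph $H$ has $\Oh(k^2+m(k))$ vertices and edges.

\smallskip\noindent\emph{Reserving solutions for the false candidates.}
Write $X=\{x_1,\dots,x_k\}$.
For $Y\subseteq X$, let $I_Y$ be the lexicographically first maximum independent set of $R\setminus N(Y)$, which is computable in polynomial time.

Let $Y$ be a false candidate and let $Z$ be as in~\eqref{eq:Z}.
As $g(Y)<\conf(Y)$, the set $Z$ is non-empty.
We have $|I_{Y\setminus Z}|\ge\alpha(R)-3k>k$; let $u_0,\dots,u_k$ be the first $k+1$ vertices of $I_{Y\setminus Z}$.
Define
\[
\pad(Y)=(Y\setminus Z)\cup\bigl(I_{Y\setminus Z}\setminus(\{u_0\}\cup\{u_i\mid x_i\in Z\})\bigr).
\]
This set is independent. It is a solution, because
\[
|\pad(Y)|=|Y|+\alpha(R)-\conf(Y\setminus Z)-2|Z|-1\ge|Y|+\alpha(R)-g(Y)+|Z|-1\ge t.
\]
We call the solutions of this form \emph{reserved}.
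The trace of $\pad(Y)$ is $Y\setminus Z$. It determines $u_0,\dots,u_k$, and the missing $u_i$ then determine $Z$ and $Y$.
Hence $\pad$ is injective.
We can also test in polynomial time whether a solution $S$ is reserved: decode $Y$ in this way, and check that $Y$ is false and $\pad(Y)=S$.

\smallskip\noindent\emph{Lifting.}
A false candidate $Y$ is lifted to $\{\pad(Y)\}$.
A good trace $Y$ is lifted to the set of unreserved solutions with trace $Y$.
These sets are disjoint and cover all solutions.
It remains to show that the sets of the second kind are non-empty and can be listed with polynomial delay.

We use flashlight search~\cite{strozecki}.
Order the vertices of $R\setminus N(Y)$ so that the first vertex $u_0$ of $I_Y$, if there is one, comes last.
Branch on each vertex in turn, first including it and then excluding it, and enter a branch only if it contains a solution.
This test is one computation of $\alpha$ on an induced subgraph of $R$.
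The leaves are the solutions with trace $Y$, and they are reached with polynomial delay.

Suppose that a leaf $S$ is reserved.
Then $u_0\notin S$, and $S\cup\{u_0\}$ is a solution with the same trace.
The latter contains $u_0$, so it is not reserved, and it is the leaf visited just before $S$.
Therefore the first leaf is unreserved, and no two consecutive leaves are reserved.
Skipping the reserved leaves leaves a non-empty set and keeps the delay polynomial.
In particular, the input has a solution if and only if there is a candidate.
\end{proof}

When $\F$ has bounded treewidth, Condition~\ref{cond:circuit} holds for every thinning of small weight.
The proof is a circuit version of protrusion replacement~\cite{meta}.

\begin{lemma}\label{lem:circuit}
Let $R$ have treewidth at most a constant $w$, and let $G'$ be a thinning of weight $m$.
A circuit with $\Oh(m+1)$ gates that computes $\conf'$ can be constructed in polynomial time.
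\end{lemma}

\begin{proof}
Call a vertex of $R$ a \emph{terminal} if it has a neighbor in $X$ in $G'$, and let $D=N_{G'}(Y)\cap V(R)$.
With $\Oh(m)$ gates we compute, for every terminal, whether it belongs to $D$.

Take a nice tree decomposition of $R$. For a node $u$ and $S\subseteq B_u$, let
\[
a_u(S)=\alpha\bigl((V_u\setminus(B_u\cup D))\cup S\bigr).
\]
This is $0$ at a leaf. At the other nodes, with children $u'$ and $u''$, the following hold.
\begin{itemize}
\item If $u$ introduces $v$, then $a_u(S)=a_{u'}(S)$ when $v\notin S$. Otherwise $a_u(S)$ is the larger of $a_{u'}(S\setminus\{v\})$ and $1+a_{u'}(S\setminus N[v])$.
\item If $u$ forgets $v$, then $a_u(S)=a_{u'}(S)$ when $v\in D$, and $a_u(S)=a_{u'}(S\cup\{v\})$ otherwise.
\item If $u$ is a join node, then by Observation~\ref{obs:glue}, $a_u(S)$ is the maximum of $a_{u'}(S')+a_{u''}(S')-|S'|$ over all independent $S'\subseteq S$.
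\end{itemize}
The \emph{state} of $u$ is the table $S\mapsto a_u(S)-a_u(\emptyset)$. Its entries lie in $\{0,\dots,w+1\}$, so it takes $\Oh(1)$ bits.
The \emph{increment} of $u$ is $a_u(\emptyset)$ minus the corresponding values of its children.
The state and the increment of $u$ are determined by the states of its children and, if $u$ forgets $v$, by whether $v\in D$.

Mark the root, the nodes that forget a terminal, and all lowest common ancestors of such nodes.
There are $\Oh(m+1)$ marked nodes, and each marked node $u$ has at most two nearest marked descendants $u_j$.
Let $\Delta_u=a_u(\emptyset)-\sum_ja_{u_j}(\emptyset)$, which is a sum of increments.
The state of $u$ and the number $\Delta_u$ are functions of $\Oh(1)$ bits, namely the states of the $u_j$ and at most one terminal bit.
We can tabulate these functions in polynomial time by running the recurrences on all inputs. Their values on inputs that never occur are irrelevant.

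Let $P_u=V_u\setminus(B_u\cup\bigcup_jV_{u_j})$; it contains at most one terminal.
There are no edges between any two of the sets $P_u$ and $V_{u_j}\setminus B_{u_j}$, and these sets cover all but at most $2w+2$ vertices of $V_u\setminus B_u$.
Hence $-1\le\Delta_u-\alpha(P_u)\le2w+2$ for every $Y$.
So $\Oh(1)$ gates per marked node compute all states and all numbers $\Delta_u-\alpha(P_u)+1$.
A balanced tree of adders sums these numbers with $\Oh(m+1)$ gates.
As $\alpha(R\setminus D)=\sum_u\Delta_u$, we get $\conf'(Y)$ by subtracting the sum from its value at $Y=\emptyset$.
\end{proof}

\section{Modulators to bridgedepth $c$: proving Theorem~\ref{thm:main}}\label{sec:bd}

A \emph{tree-of-bridges} of a graph is a subtree, possibly a single vertex, all of whose edges are bridges of the graph.
By~\cite[Proposition 3.2]{bjs}, the bridgedepth $\bd$ can be defined as follows.
It is $0$ for the graph with no vertices, and it is the maximum over the components for a disconnected graph.
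For a connected graph $Q$, it is $1+\min_T\bd(Q\setminus V(T))$, where $T$ ranges over the trees-of-bridges.
The same proposition shows that bridgedepth does not increase under taking minors and is at least the treewidth.
It suffices to try inclusion-wise maximal trees $T$, which are pairwise disjoint. So, for bounded bridgedepth, an optimal $T$ can be found in polynomial time by recursion.

By Theorem~\ref{thm:framework} and Lemma~\ref{lem:circuit}, our task is to find a thinning of weight $\Oh(k^{2^c})$ for which $\conf'$ satisfies Condition~\ref{cond:estimate}.

\subsection{Conflicts as flows}

\begin{definition}
A \emph{$b$-layered network} over a set $\Lambda$ is a loopless directed multigraph $\N$ whose nodes are partitioned into layers $L_0=\{s\},L_1,\dots,L_b=\{\bar s\}$, and whose arcs are of two kinds.
A \emph{plain arc} has both ends in the same layer.
A \emph{switch of level $i$} goes from $L_{i-1}$ to $L_i$ and has a label in $\Lambda\cup\{\star\}$, where $\star$ is an extra symbol.
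The network is \emph{tree-like} if the simple undirected graph underlying its plain arcs is a forest.

For $D\subseteq\Lambda$, we obtain $\N[D]$ by deleting the switches whose labels are not in $D\cup\{\star\}$.
Its \emph{value} is the maximum number of arc-disjoint paths from the source $s$ to the sink $\bar s$.
\end{definition}

\begin{lemma}\label{lem:network}
Fix $c\ge0$. Given a graph $R$ with $\bd(R)\le c$, one can construct in polynomial time a tree-like $2^c$-layered network $\N$ over $V(R)$ such that $\N[D]$ has value $\alpha(R)-\alpha(R\setminus D)$ for all $D\subseteq V(R)$.
For bipartite $R$, the same holds with a $2$-layered network that need not be tree-like.
\end{lemma}

\begin{proof}
We use induction on $c$. If $c=0$, then $R$ has no vertices, and we take the network with no arcs.

Let $c\ge1$, $h=2^{c-1}$, and $n=|V(R)|$.
Choose an optimal tree-of-bridges in each component of $R$, and let $T$ be their union.
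For $v\in V(T)$, let $H_v$ be the component of $R-E(T)$ that contains $v$.
As the edges of $T$ are bridges, the graphs $H_v$ partition $V(R)$, and the only edges between them are those of $T$.
Both $H_v\setminus\{v\}$ and $H_v\setminus N[v]$ have bridgedepth at most $c-1$.

Let $\chi_D(v)$ be $1$ if $v\in D$, and $0$ otherwise. The costs of leaving $v$ out and of taking it are
\begin{align*}
\cout_v(D)&=\alpha(H_v)-\alpha(H_v\setminus(\{v\}\cup D)),\\
\cin_v(D)&=\alpha(H_v)-1+\chi_D(v)-\alpha(H_v\setminus(N[v]\cup D)).
\end{align*}
Both are non-negative.
The number $\alpha(R\setminus D)$ is the maximum of $|S\setminus D|$ over the independent sets $S$ of $R$. Grouping these sets by $I=S\cap V(T)$ gives
\begin{equation}\label{eq:cut}
\sum_{v\in V(T)}\alpha(H_v)-\alpha(R\setminus D)=\min_{I}\Bigl(\sum_{v\in I}\cin_v(D)+\sum_{v\in V(T)\setminus I}\cout_v(D)\Bigr),
\end{equation}
where $I$ ranges over the independent sets of $T$.

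By induction, $\cout_v(D)-\cout_v(\emptyset)$ is the value at $D$ of a tree-like $h$-layered network.
The same is true of $\cin_v(D)-\cin_v(\emptyset)$: take the network of $H_v\setminus N[v]$, and add a source--sink path of $h$ switches, the first labeled $v$ and the others $\star$.
Call these the \emph{subnetworks}.

Let $(T_1,T_2)$ be a bipartition of $T$. Define a capacitated digraph $K(D)$ on $V(T)\cup\{s,\bar s\}$ as follows.
\begin{itemize}
\item For $v\in T_1$, the arc $sv$ has capacity $\cout_v(D)$ and the arc $v\bar s$ has capacity $\cin_v(D)$.
\item For $v\in T_2$, the arc $sv$ has capacity $\cin_v(D)$ and the arc $v\bar s$ has capacity $\cout_v(D)$.
\item Each edge of $T$ gives an arc from $T_1$ to $T_2$ of capacity $n+1$.
\end{itemize}
To a cut with source side $U$, associate the set $I=(T_1\cap U)\cup(T_2\setminus U)$.
The cut avoids the arcs of the third kind exactly when $I$ is independent, and then its capacity is the sum in~\eqref{eq:cut}.
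As~\eqref{eq:cut} is at most $n$, it equals the minimum cut of $K(D)$.

The digraph $K(D)$ is $K(\emptyset)$ plus extra capacities, which are the values of the subnetworks.
Take an integral maximum flow of $K(\emptyset)$; its value is $\mu=\sum_v\alpha(H_v)-\alpha(R)$.
Replace $K(\emptyset)$ by the residual digraph of this flow, without the arcs entering $s$ or leaving $\bar s$, and keep the extra capacities.
Every cut loses exactly $\mu$, so the minimum cut becomes $\alpha(R)-\alpha(R\setminus D)$.

Finally, we realize the capacities, with $V(T)$ as layer $h$.
A residual arc of capacity $j$ inside $V(T)$ becomes $j$ parallel plain arcs.
A residual arc $sv$ or $v\bar s$ of capacity $j$ becomes $j$ internally disjoint paths, each of $h$ switches labeled $\star$.
Each extra capacity is realized by gluing its subnetwork between the two ends of its arc.
These replacements preserve the maximum flow.
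The result is $2h$-layered and tree-like, and it has polynomial size for fixed $c$.

If $R$ is bipartite, use the same construction with $T=R$, $H_v=\{v\}$, and $h=1$.
We used that $T$ is a forest, rather than just bipartite, only to make the network tree-like.
\end{proof}

\subsection{Verifying Condition~\ref{cond:estimate}}\label{sec:cap}

Let $\N$ be the $b$-layered network of $R$ given by Lemma~\ref{lem:network}, where $b\ge2$.
We first turn it into a $b$-layered network $\N_G$ over $X$.
Replace each switch with label $v\in V(R)$ by a set of parallel switches, one with label $x$ for each $x\in N(v)\cap X$, followed through a new node by one plain arc.
At level $b$, put the plain arc first instead.
We say that the new switch with label $x$ \emph{belongs to} the edge $xv$.
This gadget carries one unit of flow if $v\in N(Y)$, and none otherwise, so $\N_G[Y]$ has value $\conf(Y)$.
Each new node is incident with just one plain arc, so $\N_G$ is tree-like if $\N$ is.

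Next we cap the flow at both ends.
Split $s$ into nodes $s_x$ for $x\in X\cup\{\star\}$, where $s_x$ is the tail of the level-$1$ switches with label $x$.
Add a new source with a \emph{bundle} of parallel plain arcs to each $s_x$. The bundle has $3$ arcs if $x\in X$, and $3k$ arcs if $x=\star$.
Split $\bar s$ symmetrically, according to the labels at level $b$, and add a new sink.
Call the result $\N^*$, and let $\varphi(Y)$ be the value of $\N^*[Y]$.

The $6k$ arcs leaving the source are the \emph{entries}, and the $6k$ arcs entering the sink are the \emph{exits}.
We label each with the $x$ of its bundle.
Every source--sink path uses exactly one switch of each level. Its first switch has the label of its entry, and its last switch has the label of its exit.

\begin{lemma}\label{lem:phi}
The function $\varphi$ satisfies Condition~\ref{cond:estimate}.
Moreover, suppose that we can delete all but $m$ switches of $\N^*$, in polynomial time, without changing $\varphi$.
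Then we can find a thinning of weight at most $m$ for which $\conf'$ satisfies Condition~\ref{cond:estimate}.
\end{lemma}

\begin{proof}
Arc-disjoint paths in $\N^*[Y]$ give arc-disjoint paths in $\N_G[Y]$, so $\varphi\le\conf$.

If $\varphi(Y)\ge3k$, take $Z=Y$.
Otherwise, compute a minimum arc cut $C$ of $\N^*[Y]$.
It contains each bundle entirely or not at all, and it contains no bundle labeled $\star$, as $|C|<3k$.
Let $Z$ be the set of those $x\in Y$ that have a bundle in $C$.
Every source--sink path of $\N_G[Y\setminus Z]$ extends to one of $\N^*[Y]$ through bundles outside $C$.
So the arcs of $C$ that are not in bundles form a cut of $\N_G[Y\setminus Z]$. This gives $\conf(Y\setminus Z)\le\varphi(Y)-3|Z|$.

For the second statement, let $G'$ keep an edge $xv$ between $X$ and $R$ if and only if some remaining switch belongs to it.
Then $\N_{G'}$ contains all remaining switches, so $\varphi\le\conf'\le\conf$.
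The same sets $Z$ therefore work for $\conf'$.
\end{proof}

\subsection{Bounding the number of switches}\label{sec:switches}

Let $\Gamma$ be the digraph whose vertices are the arcs of $\N^*$, with an arc from $e$ to $e'$ whenever $e'$ starts at the head of $e$ and does not end at the tail of $e$.
Entries have no in-neighbors in $\Gamma$.
Let $\Gamma_Y$ be the subgraph induced by the arcs of $\N^*[Y]$.
Then $\varphi(Y)$ is the maximum number of vertex-disjoint entry--exit paths in $\Gamma_Y$.

In this subsection $\N$ is tree-like.
A walk in $\Gamma$ corresponds to a walk in $\N^*$ that never returns immediately to the node it has just left.
Such a walk repeats no node, because the plain arcs form a forest and the switches lead to later layers.
Hence $\Gamma$ is acyclic.

We identify $V(\Gamma)$ with $[n]$ and set $d=4n^2$.
We will assign a matrix $A_{uv}\in\Q^{d\times d}$ to each arc $uv$ of $\Gamma$.
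The \emph{product} of a path is the ordered product of the matrices on its arcs; for a single vertex, it is the identity.
Let $M_Y$ be the block matrix with one block row for each entry and one block column for each exit, whose block $(a,a')$ is the sum of the products of all $a$--$a'$ paths in $\Gamma_Y$.

\begin{lemma}\label{lem:rank}
One can compute matrices $A_{uv}$ in polynomial time so that $\rank M_Y\ge d\,\varphi(Y)-d/2$ for all $Y\subseteq X$.
\end{lemma}

\begin{proof}
For $u\in[n]$, consider the space of rational functions with basis $(z-u)^{-1},\dots,(z-u)^{-d}$, whose elements we write as row vectors.
For $v\in[n]$, let $\tau_{uv}$ be the matrix that maps such a function to its first $d$ Taylor coefficients at the point $-v$.
It is invertible, because a non-zero function $p(z)/(z-u)^d$ with $\deg p<d$ has no zero of order $d$ at $-v$.
Set $A_{uv}=\tau_{uv}\tau_{vv}^{-1}$. These matrices are computable in polynomial time.

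Fix $Y$ and a family of $\varphi(Y)$ disjoint entry--exit paths in $\Gamma_Y$. Let $I$ be the set of their first vertices and $O$ the set of their last vertices.
We show that the submatrix of $M_Y$ with block rows $I$ and block columns $O$ has a left kernel of dimension at most $2n^2=d/2$.

Given a row vector $(f_a)_{a\in I}$, set $f_a=0$ for all other entries $a$.
For each remaining vertex $v$ of $\Gamma_Y$, in topological order, set $f_v=\sum_{u}f_uA_{uv}$, where $u$ ranges over the in-neighbors of $v$ in $\Gamma_Y$.
We regard $f_v$ as a function in the space of $v$.
The definition of $A_{uv}$ then says that
\begin{equation}\label{eq:vanish}
\sum_{u\to v}f_u-f_v\ \text{ vanishes to order at least $d$ at $-v$}.
\end{equation}
The vector is in the left kernel exactly when $f_v=0$ for all $v\in O$.

Suppose that the kernel has dimension greater than $2n^2$.
Requiring every $f_v$ to have a pole of order at most $d-2n$ imposes at most $2n^2$ linear conditions, so some non-zero kernel vector meets this requirement.
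Let $S=\{v\mid f_v\ne0\}$ and $\ell=|S|\ge1$.
The functions $f_v$ with $v\in S$ have distinct poles, so they are linearly independent.
Hence their Wronskian $\omega$, the determinant of the matrix of their derivatives of orders $0,\dots,\ell-1$, is a non-zero rational function.
It vanishes at infinity. Its only poles are at the points of $S$, and each has order at most $d-2n+\ell-1$.

For $u\in S$, let $u^+$ be the successor of $u$ if $u$ lies on one of the chosen paths, and let $u^+=u$ otherwise.
This is well defined because $S\cap O=\emptyset$. The map is injective, and $u^+$ is never an entry.
For $v=u^+$, the function in~\eqref{eq:vanish} is a combination of the functions indexed by $S$, in which $f_u$ has coefficient $\pm1$.
Substituting this combination for $f_u$ changes $\omega$ at most by a sign. So $\omega$ has a zero of order at least $d-\ell+1$ at $-u^+$.

Since $\omega$ vanishes at infinity, it has no more finite zeros than poles, counted with multiplicity. Thus
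\[
\ell(d-\ell+1)\le\ell(d-2n+\ell-1).
\]
This gives $\ell>n$, a contradiction.
\end{proof}

We now record the contribution of a switch to all the matrices $M_Y$ at once.
The \emph{type} of an entry--exit path in $\Gamma$ consists of its entry, its exit, and the labels of its switches of levels $2,\dots,b-1$.
The type determines the labels of all $b$ switches, and hence whether the path lies in $\Gamma_Y$.
Let $\mathcal{W}$ be the space of arrays that assign a matrix in $\Q^{d\times d}$ to each possible type. Then
\begin{equation}\label{eq:dim}
\dim\mathcal{W}=(6k)^2(k+1)^{b-2}d^2.
\end{equation}

For a switch $e$ and $J\in\Q^{d\times d}$, define $\Phi_e(J)\in\mathcal{W}$ as follows.
For each type, sum the products of all paths of that type through $e$, with $J$ inserted as an extra factor at $e$.
The map $\Phi_e$ is linear; let $\mathcal{W}_e$ be its image.
If $e$ has level $i$, its \emph{private dimension} is
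\[
\delta(e)=\dim\sum_{e'}\mathcal{W}_{e'}-\dim\sum_{e'\ne e}\mathcal{W}_{e'},
\]
where $e'$ ranges over the switches of level $i$.

For fixed $b$, dynamic programming along a topological order computes all the maps $\Phi_e$ in polynomial time.
The numbers involved have polynomial length, because the matrices $A_{uv}$ have a common denominator of polynomial length and paths have at most $n$ vertices.
So the following rule can be applied in polynomial time. We recompute $\Gamma$ and the matrices after each application.

\begin{rrule}\label{rule:switch}
If a switch $e$ has $\delta(e)<d^2/4$, delete $e$ from $\N^*$.
\end{rrule}

\begin{proof}[Proof of safeness of Rule~\ref{rule:switch}]
We show that the rule does not change $\varphi$.
Suppose that deleting a switch $e$ lowers $\varphi(Y)$ for some $Y$; we prove that $\delta(e)\ge d^2/4$.
By Menger's theorem, there is a set $C$ of $\varphi(Y)-1$ vertices that meets every entry--exit path of $\Gamma_Y$ avoiding $e$.

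For a vertex $v$ of $\Gamma_Y$, let $M^-_v$ be the $6kd\times d$ matrix whose block for an entry $a$ is the sum of the products of the $a$--$v$ paths in $\Gamma_Y$.
Define the $d\times6kd$ matrix $M^+_v$ in the same way from the paths from $v$ to the exits.
Let $U$ be the span of the columns of all $M^-_v$ with $v\in C$, and let $W$ be the span of the rows of all $M^+_v$ with $v\in C$.
Both spaces have dimension at most $d(\varphi(Y)-1)$.
Choose a matrix $\pi$ with kernel $U$ and a matrix $\pi'$ with left kernel $W$.

Every entry--exit path of $\Gamma_Y$ meets $C\cup\{e\}$.
Splitting each path at its last vertex in this set shows that the columns of $M_Y$ lie in the sum of $U$ and the column space of $M^-_e$.
By Lemma~\ref{lem:rank}, it follows that $\rank(\pi M^-_e)\ge d/2$.
Splitting at the first such vertex gives $\rank(M^+_e\pi')\ge d/2$ in the same way.

Now let $e'\ne e$ be a switch of $\Gamma_Y$ of the same level as $e$.
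No entry--exit path contains both $e$ and $e'$, so every such path through $e'$ in $\Gamma_Y$ meets $C$.
As $\Gamma$ is acyclic, a path ending at $e'$ followed by a path starting at $e'$ is again a path.
Hence, in $\Gamma_Y$, either all paths from the entries to $e'$ meet $C$, or all paths from $e'$ to the exits do.
Splitting paths as before, we get $\pi M^-_{e'}=0$ in the first case and $M^+_{e'}\pi'=0$ in the second.

Consider the following linear map $\Psi$ on $\mathcal{W}$.
For each entry $a$ and exit $a'$, sum the matrices of all types with entry $a$ and exit $a'$ whose labels all lie in $Y\cup\{\star\}$.
Arrange these sums in a block matrix, and multiply it by $\pi$ on the left and by $\pi'$ on the right.
For any switch $e'$, we have $\Psi(\Phi_{e'}(J))=\pi M^-_{e'}JM^+_{e'}\pi'$ if $e'$ is in $\Gamma_Y$, and $\Psi(\Phi_{e'}(J))=0$ otherwise.
Thus $\Psi$ vanishes on $\mathcal{W}_{e'}$ for every switch $e'\ne e$ of the level of $e$. Therefore
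\[
\delta(e)\ge\dim\Psi(\mathcal{W}_e)=\rank(\pi M^-_e)\cdot\rank(M^+_e\pi')\ge d^2/4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
If Rule~\ref{rule:switch} is not applicable, then $\N^*$ has at most $144\,b\,k^2(k+1)^{b-2}$ switches.
\end{lemma}

\begin{proof}
Add up the spaces $\mathcal{W}_e$ of one level, one at a time.
Each step raises the dimension by at least $\delta(e)\ge d^2/4$.
By~\eqref{eq:dim}, the level has at most $144k^2(k+1)^{b-2}$ switches.
\end{proof}

\subsection{The kernel and the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=2^c$. Build $\N^*$ from the network of Lemma~\ref{lem:network}, and apply Rule~\ref{rule:switch} exhaustively.
By Lemmas~\ref{lem:phi} and~\ref{lem:count}, we obtain a thinning of weight $\Oh(k^b)$ for which $g=\conf'$ satisfies Condition~\ref{cond:estimate}.
Graphs of bridgedepth at most $c$ have treewidth at most $c$. So their class meets the assumptions of Section~\ref{sec:framework}, and Lemma~\ref{lem:circuit} gives Condition~\ref{cond:circuit} with $m(k)=k^b$.
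As $b\ge2$, Theorem~\ref{thm:framework} yields a strong PD kernel with $\Oh(k^b)$ vertices and edges.

For the lower bound, recall that a PD kernel is in particular a decision kernel.
By Theorem~\ref{thm:hkp}, it suffices to have a graph of bridgedepth at most $c$ with a minimal blocking set of size $2^c$.
Such graphs are known~\cite{bjs}; we give a short construction.
For $c=1$, take an edge.
Given a connected graph $Q$ with a minimal blocking set $B$, take two copies $(Q_1,B_1)$ and $(Q_2,B_2)$. Add adjacent vertices $z_1,z_2$, and join $z_i$ to all of $B_i$.
The edge $z_1z_2$ is a bridge, so the bridgedepth grows by at most one.
As $\alpha(Q\setminus B)=\alpha(Q)-1$, the new graph has independence number $2\alpha(Q)$.
Deleting $B_1\cup B_2$ lowers this number to $2\alpha(Q)-1$.
If we put back one vertex of $B_i$, then $Q_i$ contributes $\alpha(Q)$ again, and so does the other copy together with $z_{3-i}$.
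Thus $B_1\cup B_2$ is a minimal blocking set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\F$ has bounded bridgedepth, use Theorem~\ref{thm:main}. Its output is either the input itself or has all its vertices in the modulator, so it is an instance for $\F$.
Otherwise, even the decision problem has no polynomial kernel~\cite{bjs}.
\end{proof}

\section{Beyond minor-closed classes: proving Theorem~\ref{thm:hereditary}}\label{sec:beyond}

\subsection{Hereditary classes of bounded treewidth}

Let $\F$ be hereditary, of treewidth at most $w$, and with $\beta=\beta(\F)$ finite.
Conflicts then have small certificates.

\begin{lemma}\label{lem:certificate}
Let $Q$ be an induced subgraph of $R$, and let $Y\subseteq X$ satisfy $\conf_Q(Y)\ge j$.
One can find in polynomial time at most $\beta j$ edges between $Y$ and $Q$ whose ends in $Q$ form a set $D$ with $\alpha(Q)-\alpha(Q\setminus D)\ge j$.
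\end{lemma}

\begin{proof}
As long as the independence number has dropped by less than $j$, the remaining vertices of $N(Y)$ form a blocking set of the remaining graph.
Greedily shrink this set to a minimal blocking set, and delete the result. It has at most $\beta$ vertices, since $\F$ is hereditary.
This happens at most $j$ times. For each deleted vertex, take one edge to $Y$.
\end{proof}

We call such a set of edges a \emph{$(Q,Y,j)$-certificate}.
Set $\theta=2w+3$ and $r=4\beta\theta$.
A \emph{chunk} is a set $Y_0\subseteq X$ with $|Y_0|\le r$.
It is \emph{heavy} if $\conf(Y_0)\ge3k$, and \emph{light} otherwise.

\begin{lemma}\label{lem:pieces}
One can compute in polynomial time a partition of $V(R)$ into a set $B$ of size $\Oh(k^{r+1})$ and $\Oh(k^{r+1})$ possibly empty \emph{pieces}, with the following properties.
For each piece $P$, we have $N_R(P)\subseteq B$ and $|N_R(P)|\le3(w+1)$, and $\conf_P(Y_0)<2\theta$ for every light chunk $Y_0$.
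\end{lemma}

\begin{proof}
We mark nodes of a nice tree decomposition of $R$, from the leaves up.
When we reach $u$, let $P_u$ be $V_u\setminus B_u$ minus the sets $V_{u'}$ of all marked descendants $u'$ of $u$.
Mark $u$ if it is the root, or if it has two children whose subtrees both contain a marked node.
Otherwise, mark $u$ if $\conf_{P_u}(Y_0)\ge\theta$ for some light chunk $Y_0$, and \emph{charge} $u$ to one such chunk.

Let $B$ be the union of the marked bags, and let the pieces be the sets $P_u$ with $u$ marked. This is a partition of $V(R)$.
The neighbors of $P_u$ lie in $B_u$ and in the bags of the nearest marked descendants of $u$.
There are at most two such descendants, and at most one if $u$ is charged.

Suppose that $j$ nodes are charged to $Y_0$.
Delete the at most $2(w+1)j$ neighbors of their pieces, so that each of these pieces becomes a union of components.
In the remaining graph, $Y_0$ has at least $\theta j$ conflicts.
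Deleting a vertex raises the number of conflicts by at most one, so $\conf(Y_0)\ge\theta j-2(w+1)j=j$.
As $Y_0$ is light, $j<3k$.
Thus $\Oh(k^{r+1})$ nodes are charged. Every other marked node is the root or the lowest common ancestor of two charged nodes, which gives the size bounds.

Finally, $P_u$ consists of the sets $P_{u'}$ of the unmarked children $u'$ of $u$, with no edges between them, and of at most one further vertex.
Hence $\conf_{P_u}(Y_0)\le2(\theta-1)+1$ for every light chunk $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
The lower bound follows from Theorem~\ref{thm:hkp}.
For the upper bound, apply Lemma~\ref{lem:pieces}.
An \emph{extended piece} is a set $Q=P\cup S$, where $P$ is a piece and $S\subseteq N_R(P)$.
For every light chunk $Y_0$, we have
\begin{equation}\label{eq:extended}
\conf_Q(Y_0)\le\conf_P(Y_0)+|S|<4\theta.
\end{equation}
Let $G'$ be the thinning that keeps the following edges:
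\begin{itemize}
\item all edges between $X$ and $B$;
\item an $(R,Y_0,3k)$-certificate for each heavy chunk $Y_0$;
\item a $(Q,Y_0,\conf_Q(Y_0))$-certificate for each extended piece $Q$ and each light chunk $Y_0$.
\end{itemize}
Its weight is $\Oh(k^{2r+1})$.
We verify Condition~\ref{cond:estimate} for $g=\conf'$.
If $Y$ contains a heavy chunk, then $\conf'(Y)\ge3k$, and $Z=Y$ works.
Otherwise, we show that $\conf'(Y)=\conf(Y)$, so that $Z=\emptyset$ works.

Let $Q$ be an extended piece and $j=\min\{\conf_Q(Y),4\theta\}$.
The ends in $Y$ of a $(Q,Y,j)$-certificate form a chunk $Y_0\subseteq Y$ with $\conf_Q(Y_0)\ge j$.
This chunk is light, so $j<4\theta$ by~\eqref{eq:extended}, and thus $j=\conf_Q(Y)$.
As $G'$ keeps a certificate for $Q$ and $Y_0$, we get $\conf'_Q(Y)\ge\conf_Q(Y_0)\ge\conf_Q(Y)$. Hence $\conf'_Q(Y)=\conf_Q(Y)$.

The set $Y$ has the same neighbors in $B$ in both graphs.
So the formula of Observation~\ref{obs:glue} has the same terms for $R\setminus N_G(Y)$ as for $R\setminus N_{G'}(Y)$, and $\conf'(Y)=\conf(Y)$.
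By Lemma~\ref{lem:circuit} and Theorem~\ref{thm:framework}, we obtain a strong PD kernel with $\Oh(k^{2r+1})$ vertices and edges, where $r=\Oh(\beta w)$.
\end{proof}

\subsection{Bipartite graphs}

Our framework also applies to some classes of unbounded treewidth.
We use the deterministic version, due to Koana and Kumabe, of the cut-covering lemma of~\cite{kw}.
Here an $(A,B)$-cut is a vertex set that meets every directed path from $A$ to $B$; it may intersect $A\cup B$.

\begin{theorem}[\cite{kk}]\label{thm:kk}
Given a digraph and disjoint vertex sets $S$ and $T$, one can compute in polynomial time a set of $\Oh((|S|+|T|)^3)$ vertices that contains $S\cup T$ and contains a minimum $(A,B)$-cut for all $A\subseteq S$ and $B\subseteq T$.
\end{theorem}

\begin{corollary}\label{cor:oct}
\pname{Enum Vertex Cover} parameterized by the size of a given modulator to bipartite graphs admits a strong PD kernel of polynomial size.
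\end{corollary}

\begin{proof}
Bipartite graphs meet the assumptions of Section~\ref{sec:framework}.
Build $\N^*$ and $\Gamma$ from the $2$-layered network of Lemma~\ref{lem:network}, and let $g=\varphi$.
Condition~\ref{cond:estimate} holds by Lemma~\ref{lem:phi}, whose proof does not need the network to be tree-like.

As $b=2$, the entry and the exit of a path determine the labels of its switches.
So $\varphi(Y)$ is the size of a minimum $(A,B)$-cut in $\Gamma$, where $A$ and $B$ are the sets of entries and of exits with labels in $Y\cup\{\star\}$.
Apply Theorem~\ref{thm:kk} to the entries and exits, obtaining a set $C$ of $\Oh(k^3)$ vertices.
Form the digraph on $C$ that has an arc $uv$ whenever $\Gamma$ has a $u$--$v$ path with no inner vertex in $C$.
A subset of $C$ is an $(A,B)$-cut in this digraph if and only if it is one in $\Gamma$, so the minimum cuts have the same size.
A maximum flow algorithm on this digraph gives a circuit for $\varphi$ of size polynomial in $k$.
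Thus Condition~\ref{cond:circuit} holds, and Theorem~\ref{thm:framework} applies.
\end{proof}

\end{document}
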